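# Unconditional global well-posedness of the periodic Majda–Biello system in $H^s$ for every $s>0$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every value of the mean of $u$ and almost every $\alpha\in(0,4)$, we prove that the periodic Majda–Biello system is unconditionally globally well-posed in $H^s\times H^s$ for all $s>0$. The best previous range, even locally in time, was $s>1/2$. In the rational resonant case with $\alpha<4$ and nonzero mean, we improve local well-posedness for $s\ge1/2$ to unconditional global well-posedness for $s>1/3$.

## 1. Introduction

We study real-valued solutions of
$$u_t+u_{xxx}+vv_x=0,\qquad v_t+\alpha v_{xxx}+(uv)_x=0,\qquad x\in\mathbb T=\mathbb R/2\pi\mathbb Z, \tag{1.1}$$
in the resonant range $\alpha\in(0,4]\setminus\{1\}$. The mean $\beta$ of $u$ is conserved. Let $\mathcal H^s_\beta$ be the set of $(u,v)\in H^s\times H^s$ for which $u$ has mean $\beta$, and put $R_\alpha=\sqrt{12/\alpha-3}$.

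**Previous results.**

- For $\beta=0$, Oh [O1] proved local well-posedness for $s>1/2$ for almost every $\alpha$, and for $s\geq1$ when $R_\alpha\in\mathbb Q$.
- Wang and Yang [WY1] treated every $\beta$. They obtained local well-posedness for $s>1/2$ for almost every $\alpha$, and for $s\ge1/2$ when $\alpha<4$, $R_\alpha\in\mathbb Q$ and $\beta\ne0$. Both papers show that the solution map is not $C^3$ below their thresholds.
- For $\beta=0$, Oh [O2] proved global well-posedness for $s>5/7$ for almost every $\alpha$. Wang and Yang [WY2] recently extended this to the whole local range of [O1], hence to $s>1/2$ for almost every $\alpha$.
- Under Diophantine conditions, Oh [O3] constructed global solutions almost surely with respect to the Gibbs measure.

I know of no earlier well-posedness result in $\mathcal H^s_\beta$ with $s<1/2$ for any resonant $\alpha$.

**New results.** We call (1.1) *unconditionally globally well-posed* in $\mathcal H^s_\beta$ if three properties hold. Every datum has a solution in $C(\mathbb R;\mathcal H^s_\beta)$. On any time interval, distributional solutions in $L^\infty_t\mathcal H^s_\beta$ are determined by their data. The solution map is continuous into $C([-\tau,\tau];\mathcal H^s_\beta)$ for every $\tau$.

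**Theorem 1.** *Fix $\beta\in\mathbb R$.*

*(a) For almost every $\alpha\in(0,4)$, (1.1) is unconditionally globally well-posed in $\mathcal H^s_\beta$ for every $s>0$.*

*(b) If $\alpha\in(0,4)\setminus\{1\}$, $R_\alpha\in\mathbb Q$ and $\beta\neq0$, the same holds for every $s>1/3$.*

**Theorem 2.** *Let $\alpha\in(0,4]\setminus\{1\}$, $\beta\in\mathbb R$ and $s>0$. Every datum in $\mathcal H^s_\beta$ has a solution in $C(\mathbb R;\mathcal H^s_\beta)$ with*
$$\|(u,v)(t)\|_{H^s}\le Ce^{C|t|}\|(u,v)(0)\|_{H^s},$$
*where $C$ depends only on $\alpha,\beta,s$ and the $L^2$ norm of the datum. The local solutions of [O1, WY1] obey the same bound, so they are all global, for every $\beta$.*

In the cases of Theorem 1, the critical indices of [O1, WY1] are therefore thresholds for smoothness of the flow, and well-posedness persists below them. The products in (1.1) are not defined on $H^s$ for $s<0$, so the range in (a) is optimal for unconditional well-posedness, except possibly for $s=0$. I do not claim that $1/3$ is optimal in (b).

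**Method.** Nearly resonant triads at frequency $N$ shift the time frequencies by as much as $N^{1-2s}$. We show that the shifts are functions of explicit corrected actions. These actions vary so little that the shifts of two solutions with the same datum can be compared. The required small-divisor bounds involve four or more waves, and come from counting rational points near a thin strip of a curved surface.

We use differentiation by parts as in [BIT], and the idea of absorbing nonlinear frequency shifts from [TT, NTT]. Section 4 localizes Huang's duality argument [H]. Section 3 is modelled on the Manley–Rowe relations; different weights for $u$ and $v$ were used on the line in [Y]. The only non-elementary result quoted in the proof of Theorem 1 is the Kleinbock–Margulis theorem [KM].

## 2. Triads

Write $u=\beta+\sum_{k\ne0}u_ke^{ikx}$ and $v=\sum_k v_ke^{ikx}$. A *mode* $a$ consists of a type, $u$ or $v$, and a frequency $k_a$, which is nonzero for type $u$. Its Fourier coefficient is $w_a$. The mode $\bar a$ has the same type and frequency $-k_a$, so $w_{\bar a}=\bar w_a$. Put $\omega_a=k_a^3$ for $u$-modes and $\omega_a=\alpha k_a^3-\beta k_a$ for $v$-modes.

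A *triad* $T=\{a,b,c\}$ consists of one $u$-mode and two $v$-modes whose frequencies sum to zero. Put $\Omega_T=\omega_a+\omega_b+\omega_c$ and $L_a=\partial_t-i\omega_a$. Then (1.1) reads
$$L_aw_a=-ik_aQ_a(w),\qquad Q_a(w)=\tfrac12\sum_{(b,c)}\bar w_b\bar w_c, \tag{2.1}$$
where the sum is over ordered pairs for which $\{a,b,c\}$ is a triad.

Let $\mathsf T(m,n)$ be the triad with $v$-frequencies $m,n$, and let $N_T=\max(|m|,|n|)$. Define the real number $\rho$, with $|\rho|\ge1$, by
$$\alpha=\mathfrak a(\rho),\qquad \mathfrak a(t)=\frac{(1+t)^2}{1-t+t^2}.$$
Then $\rho\in\mathbb Q$ if and only if $R_\alpha\in\mathbb Q$. Also,
$$\Omega_T+\beta(m+n)=\alpha(m^3+n^3)-(m+n)^3=(\alpha-1)(n+m)(n-\rho m)(n-m/\rho). \tag{2.2}$$

Except in Section 3 we assume $\alpha<4$, so the slopes in $\mathcal R=\{-1,\rho,1/\rho\}$ are distinct. Put
$$\ell_T=\min_{r\in\mathcal R}|n-rm|,\qquad D_T=1+\ell_T,\qquad \theta_T=|\Omega_T|/N_T^2 .$$
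The order of $m,n$ affects $\ell_T$ only by a constant factor. The expression (2.2) has modulus $\asymp N_T^2\ell_T$.

Fix a small $c_0>0$ and then a large $N_0$. A triad with $N_T\geq N_0$ is *critical* if it can be written as $\mathsf T(m,n)$ with $|n-\rho m|<c_0$, and *regular* otherwise. Critical triads are written in this order unless stated otherwise. The finitely many triads with $N_T<N_0$ are *small*. We use three facts.

**(F1)** The frequencies of a critical triad all have size $\asymp N_T$, and the six modes of $T$ and $\bar T$ are distinct. The triad is determined by any one of $m$, $n$, $m+n$. Hence each mode lies in at most two critical triads. Up to conjugation, critical triads form disjoint *chains* $T_i=\mathsf T(m_i,m_{i+1})$.

**(F2)** Regular triads satisfy $|\Omega_T|\asymp N_T^2D_T$, and
$$\sum_{T\ni a,\ T\text{ regular}}(N_T/\Omega_T)^2\lesssim\langle k_a\rangle^{-2}. \tag{2.3}$$
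Indeed, $N_T\gtrsim\langle k_a\rangle$, and $\sum D_T^{-2}\lesssim1$ over the triads nearest to each of the three lines. The one exception occurs when $a$ is a $u$-mode and the line is $n=-m$. Then $D_T\asymp|k_a|$, and we sum $N_T^{-2}$ instead.

**(F3)** Let $|k_b|\asymp N$ be large, and consider the triads $T\ni b$ with $D_T\ll N$. All their frequencies have size $\asymp N$, except that near the line $n=-m$ the $u$-frequency has size $\asymp D_T$. We call that mode *low* and the others *high*. If $b=v_p$, these triads form three *branches* $\mathsf T(p,x)$, with $x$ near $rp$ and $r\in\mathcal R$. If $b$ is a $u$-mode, they form one branch. Differentiating (2.2) shows that $\Omega_T$ is monotone along each branch, with gaps $\gtrsim N^2$.

## 3. Global bounds

*Proof of Theorem 2.* Let $\mu>0$ be smooth and even. Assume that $\mu(\xi)\langle\xi\rangle^{-2s}$ is nondecreasing in $|\xi|$ and that $|\mu^{(i)}(\xi)|\lesssim\mu(\xi)\langle\xi\rangle^{-i}$ for $i=1,2$. Put $c_1=\rho/(1+\rho)$ and $c_2=1/(1+\rho)$. Define
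$$\mu_a=\mu(k_a)\ \text{ for $v$-modes},\qquad \mu_a=c_1\mu(c_1k_a)+c_2\mu(c_2k_a)\ \text{ for $u$-modes}.$$
Since $c_1+c_2=1$ and $c_1\ge|c_2|$, we have $\mu_a\asymp\mu(k_a)$. Write $\|w\|_\mu^2=\sum\mu_a|w_a|^2$.

Let $w$ be a smooth solution or a solution of a Galerkin truncation. Then $\|w\|_{\ell^2}$ is conserved, and
$$\partial_t\|w\|_\mu^2=-\tfrac13\sum_{(a,b,c)}M_T\operatorname{Im}(w_aw_bw_c),\qquad M_T=k_a\mu_a+k_b\mu_b+k_c\mu_c .$$
With $g(\xi)=\xi\mu(\xi)$ we have
$$M_T=g(m)+g(n)-g(c_1(m+n))-g(c_2(m+n)).$$
This vanishes on the three lines $n=rm$ and has gradient $O(\mu(N_T))$. When $\alpha=4$, it vanishes to second order on $m=n$. So (2.2) gives, in all cases,
$$|M_T|\lesssim\mu(N_T)N_T^{-2}(|\Omega_T|+N_T).$$

Define
$$\mathcal E=\|w\|_\mu^2-\tfrac13\sum_{|\Omega_T|\ge N_T\ge N_*}\frac{M_T}{\Omega_T}\operatorname{Re}(w_aw_bw_c).$$
Two frequencies of each triad have size $\gtrsim N_T$, so Cauchy–Schwarz gives
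$$\sum\mu(N_T)N_T^{-1}|w_aw_bw_c|\lesssim\|w\|_{\ell^2}\|w\|_\mu^2 .$$
Thus $\mathcal E\asymp\|w\|_\mu^2$ if $N_*$ is large in terms of $\|w\|_{\ell^2}$. The same inequality controls the cubic terms left in $\partial_t\mathcal E$, for which $|M_T|\lesssim_{N_*}\mu(N_T)/N_T$.

The quartic terms of $\partial_t\mathcal E$ with $N_T\asymp N$ are bounded by
$$\mu(N)N^{-1}\sum|Q_a||w_b||w_c|\lesssim\mu(N)\|w\|_{\ell^2}^2\|w\|_{\ell^2(|k|\gtrsim N)}^2 .$$
Here Cauchy–Schwarz in $b$ and $c$ costs a factor $N$. Either both $b,c$ have frequency $\gtrsim N$, or one of them does and $|Q_a|\lesssim\|w\|_{\ell^2}\|w\|_{\ell^2(|k|\gtrsim N)}$. Since $s>0$, the sum over dyadic $N$ is $\lesssim\|w\|_{\ell^2}^2\|w\|_\mu^2$. Gronwall's inequality gives
$$\|w(t)\|_\mu\le Ce^{C|t|}\|w(0)\|_\mu. \tag{3.1}$$

Apply (3.1) with $\mu=\langle\xi\rangle^{2s}$ and with $\mu=\langle\xi\rangle^{2s+1}/(\Lambda+\langle\xi\rangle)$. The constants are uniform in $\Lambda\ge1$. Letting $\Lambda\to\infty$ shows that the $H^s$ tails are uniformly small, for bounded times and data in a compact set. Each $w_a$ is uniformly Lipschitz in $t$. By Arzelà–Ascoli, a subsequence of the Galerkin solutions converges in $C([-\tau,\tau];H^s)$, for every $\tau$, to a solution satisfying (3.1).

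The local solutions of [O1, WY1] are limits of smooth solutions, so they also satisfy (3.1). Their lifespans depend only on the $H^s$ norm, so they are global. ∎

The same compactness applies to the solutions just constructed from a convergent sequence of data. Hence uniqueness implies continuous dependence, and **only uniqueness remains to be proved in Theorem 1.**

## 4. Rational points near a strip of a surface

Write $A\lessapprox B$ if $A\lesssim_\gamma N^\gamma B$ for every $\gamma>0$. Let $\|\cdot\|_{\mathbb Z}$ denote distance to $\mathbb Z$, and put
$$\mathcal N_f(E;Q,\delta)=\#\{(\mathbf a,q)\in\mathbb Z^2\times\mathbb N:\ Q/2<q\le Q,\ \mathbf a/q\in E,\ \|qf(\mathbf a/q)\|_{\mathbb Z}\le\delta\}.$$

**Lemma 3.** *Let $f$ be smooth near a point of $\mathbb R^2$ at which $\det f''\ne0$, and let $E$ lie in a sufficiently small fixed ball about that point. Let $N^{-1}\le\nu\le N^{-c}$ with $c>0$ fixed, and let $1\le Q\lesssim N$.*

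*(i) If $E$ lies within $O(\nu)$ of a fixed regular smooth arc, then $\mathcal N_f(E;Q,\delta)\lessapprox\nu\delta Q^3+Q^2$.*

*(ii) If $f(\xi_1,0)\equiv0$ and $|\xi_2|\asymp\nu$ on $E$, then $\mathcal N_f(E;Q,C/Q)\lessapprox\nu^{1/2}Q^2$.*

*Proof.* **Duality.** Define the Legendre transform by $f^*(\nabla f(\xi))=\xi\cdot\nabla f(\xi)-f(\xi)$. Let $E'$ be the $c'\nu$-neighbourhood of $E$, with $c'$ small, and put $E^*=\nabla f(E')$.

The pair $(f^*,E^*)$ is of the same type as $(f,E)$, with different constants. This is clear in (i). In (ii), $f_{11}=0$ on the axis, so $f_{12}\ne0$ and $|\partial_1f|\asymp|\xi_2|$. Moreover, $\nabla f$ maps the axis into the other coordinate axis, where $f^*=0$. So it suffices to swap the coordinates.

**Trivial bounds.** In both cases the number of $(\mathbf a,q)$ with $q\asymp Q$ and $\mathbf a/q\in E'$ is $O(Q^2+\nu Q^3)$.

In (ii) there are no such points unless $\nu Q\gtrsim1$, and there are $O(\nu Q^2)$ choices of $(a_2,q)$. For each choice, $qf(\mathbf a/q)$ is monotone in $a_1$, with steps $\asymp\nu$ and range $O(\nu Q)$. Hence $\mathcal N_f\lesssim\nu^2Q^3+\nu\delta Q^3$.

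Put $Q_0=\nu^{-1}$ in (i) and $Q_0=\nu^{-3/2}$ in (ii). Let $\Lambda=(\nu Q_0)^{-1}$, which equals $1$ or $\nu^{1/2}$. Fix $\gamma_0>0$ and put $R=N^{\gamma_0}$. The trivial bounds give
$$\mathcal N_f(E;Q,R/Q)\lessapprox R\Lambda Q^2 \tag{4.1}$$
for $Q\le RQ_0$. We shall extend this to all $Q\lesssim N$.

**A recursive inequality.** For $Q\ge1/\nu$, $1\le J\le Q$ and small $\gamma>0$, we claim that
$$\mathcal N_f(E;Q,1/J)\lesssim N^{15\gamma}\Big[\frac{\nu Q^3}J+Q^2\min\Big(1,\frac1{\nu J}\Big)+Q^2\sup_{1\le H\le J}\frac{\mathcal N_{f^*}(E^*;H,N^{3\gamma}/Q)}{H^2}\Big]. \tag{4.2}$$

Choose $\psi\geq0$ equal to $1$ on $E$, supported within $c'\nu/2$ of $E$, with derivatives of order $i$ bounded by $O(\nu^{-i})$. Choose a nonnegative $\chi\in C_c^\infty(0,\infty)$ equal to $1$ on $[1/2,1]$. The Fejér kernel bounds the left side of (4.2) by $O(J^{-1}\sum_{0\le j\le J}|S_j|)$, where
$$S_j=\sum_{\mathbf a,q}\chi(q/Q)\psi(\mathbf a/q)e^{2\pi ijqf(\mathbf a/q)}.$$
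We have $S_0\lesssim\nu Q^3$, which gives the first term.

Let $H/2<j\le H$ with $H\in\{J,J/2,\dots\}$, and put $r=\min(\nu,(QH)^{-1/2})$. Note that $rQ\ge1$. Split $\psi$ into smooth pieces on balls of radius $O(r)$ with $r$-separated centres $\xi$.

On one piece, subtract from $f$ its affine approximation at $\xi$. Since $jQr^2\le1$, the remaining phase has bounded derivatives in the variables $q/Q$ and $(\mathbf a-q\xi)/(rQ)$. By Poisson summation, the contribution of the piece is, up to $O(N^{-10})$, at most $O(r^2Q^3)$ times the number of $(\mathbf k,l)\in\mathbb Z^2\times\mathbb Z$ with
$$|j\nabla f(\xi)-\mathbf k|\le\frac{N^\gamma}{rQ},\qquad|jf(\xi)-\mathbf k\cdot\xi+l|\le\frac{N^\gamma}Q. \tag{4.3}$$

For fixed $j$ and $\mathbf k$, the centres satisfying (4.3) lie in a ball of radius $O(N^\gamma/(rQH))$. There are $O(N^{2\gamma}/(r^2QH))$ of them; when $r=\nu$, this uses that they lie along an arc. Each allows $O(N^\gamma)$ values of $l$. Hence, up to a negligible error,
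$$|S_j|\lesssim N^{3\gamma}Q^2H^{-1}\,\#\{\mathbf k:\ \text{(4.3) holds for some }\xi,l\}.$$

If $H\le N^{4\gamma}/\nu$, these $\mathbf k$ lie within $O(N^{4\gamma})$ of an arc of length $O(H)$. Then $|S_j|\lesssim N^{11\gamma}Q^2$, which gives the second term of (4.2).

Otherwise $r=(QH)^{-1/2}\le\nu N^{-2\gamma}$, and $|\mathbf k/j-\nabla f(\xi)|\lesssim N^\gamma r\ll\nu$. Thus $\mathbf k/j\in E^*$. Taylor's formula gives
$$jf^*(\mathbf k/j)=\mathbf k\cdot\xi-jf(\xi)+O(N^{2\gamma}/Q)=l+O(N^{2\gamma}/Q).$$
Summing over $j$ and $H$ gives the third term. This proves (4.2).

**Iteration.** Suppose that (4.1) holds for $Q\le R^iQ_0$ for all pairs of the given type. For $RQ_0<Q\le R^{i+1}Q_0$, apply (4.2) with $J=Q/R$ and arbitrarily small $\gamma$. Each term in the bracket is $\lessapprox R\Lambda Q^2$. After $O(1/\gamma_0)$ steps, (4.1) holds for all $Q\lesssim N$.

Since $\gamma_0$ is arbitrary, this proves (ii). For (i), use (4.1) if $\delta\le R/Q$, and the trivial bound if $Q<1/\nu$ or $\delta\ge1$. In the remaining case, apply (4.2) with $J=1/\delta$ and then (4.1). ∎

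## 5. Small divisors

A *quartet of width $D$* consists of triads $S=\mathsf T(p,x)$ and $S'=\mathsf T(p,x')$ and a critical triad $T$, subject to two conditions:

- $T$ contains one of the two modes of $S$ other than $v_p$;
- $1+|x-rp|$ and $1+|x'-r'p|$ lie in $[D/K,KD]$ for two different slopes $r,r'\in\mathcal R$.

Here $K$ is the constant in the next proposition. We put $\Phi=\Omega_S-\Omega_{S'}$.

**Proposition 4.** *Fix $\beta$. For almost every $\alpha\in(0,4)$, every small $\varepsilon>0$ and every $K\geq1$, the following hold for all large dyadic $N$. In each statement the triads have size in $[N/K,KN]$, the integers $h,h_i,j$ have modulus at most $K$, and $1\le D\le N$.*

**(A1)** *If $T_0,\dots,T_j$ are consecutive in a chain and $(h_i)\ne0$, then $|\sum h_i\Omega_{T_i}|\ge N^{1-\varepsilon}$.*

**(A2)** *If distinct critical triads $T,T'$ share a mode, then $|\Omega_T|\,|\Omega_{T'}+h\Omega_T|\ge N^{3-\varepsilon}$.*

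**(A3)** *If $T=\mathsf T(m,n)$ and $T'=\mathsf T(m',n')$ are distinct critical triads with $|m'-\rho^jm|\le KD$, then $\theta_T\theta_{T'}D\ge N^{-1-\varepsilon}$.*

**(A4)** *Suppose a quartet of width $D$ has $D\theta_T\le N^{-\varepsilon}$. If $h=0$, or if $ND\theta_T^2\le N^{-\varepsilon}$, then $|\Phi+h\Omega_T|\ge N^{1-\varepsilon}$.*

*Proof.* It suffices to fix $\varepsilon$ and $K$. We may discard finitely many values of $\alpha$ and work on a small compact interval avoiding them, on which $\alpha\mapsto\rho$ is a diffeomorphism. By Borel–Cantelli, it suffices to bound each exceptional measure by a negative power of $N$. Restricting auxiliary parameters to dyadic values costs only logarithms. Note that critical triads satisfy $|n-\rho m|\lesssim\theta_T+1/N$.

**Proof of (A1).** Only $O(N^2)$ sequences $(m_0,\dots,m_{j+1})$ form a chain for some $\alpha$, because $m_0,m_1$ determine the other entries up to $O(1)$. For each sequence, $\sum h_i\Omega_{T_i}$ is affine in $\alpha$, with slope
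$$m_0^3(1+\rho^3)\sum h_i\rho^{3i}+O(N^2).$$
Away from finitely many $\rho$, this has modulus $\asymp N^3$. The exceptional measure is therefore $O(N^2\cdot N^{-2-\varepsilon})$.

From now on we may use (A1) with any smaller $\varepsilon$.

**Proof of (A2).** Let the $v$-frequencies be $m_0,m_1,m_2$, and let $\theta\asymp\max(\theta_T,\theta_{T'},1/N)$ be dyadic. Then $|m_1^2-m_0m_2|\lesssim\theta N$. The divisor bound leaves $\lessapprox\theta N^2$ triples.

The slope computation above now applies. Outside a set of measure $\lessapprox N^{-\varepsilon/3}$, every nontrivial combination of $\Omega_T,\Omega_{T'}$ with integer coefficients bounded by $K$ has modulus at least
$$N^{1-\varepsilon/3}/\theta\gtrsim N^{3-2\varepsilon/3}/\max(|\Omega_T|,|\Omega_{T'}|).$$
One of the two factors in (A2) is $\gtrsim\max(|\Omega_T|,|\Omega_{T'}|)$. Apply the displayed bound to the other.

**Proof of (A3).** By symmetry we may assume $j\geq0$.

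Let $j=0$. Then $(m-m',n-n')$ is a nonzero integer vector of size $O(D)$. Almost every $\rho$ has irrationality exponent $2$, so $\theta_T+\theta_{T'}+1/N\gtrsim D^{-1-\varepsilon/4}$. By (A1), both $\theta_T$ and $\theta_{T'}$ are $\gtrsim N^{-1-\varepsilon/4}$. These bounds imply (A3).

For $j\ge1$ we use the following case of [KM, Theorem 5.2 and Proposition 3.2].

> Let $I$ be a bounded interval, and let $\mathsf h:\mathbb R\to GL_4(\mathbb R)$ have polynomial entries of degree at most $K$. Suppose that $\sup_I\|\mathsf h e_1\wedge\dots\wedge \mathsf he_i\|\ge c>0$ for all linearly independent $e_1,\dots,e_i\in\mathbb Z^4$, $1\le i\le4$. Then the set of $\rho\in I$ for which $\mathsf h(\rho)\mathbb Z^4$ has a nonzero vector of norm less than $\delta$ has measure $O_{I,K,c}(\delta^{1/(4K)})$.

Consider the linear forms
$$F_0=m,\qquad F_1=m'-\rho^jm,\qquad F_2=n-\rho m,\qquad F_3=n'-\rho m'.$$
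Suppose that (A3) fails. Choose dyadic $t_0,\dots,t_3$ just above $N^{\varepsilon/8}$ times $N$, $D$, $\theta_T+1/N$ and $\theta_{T'}+1/N$, respectively. Using (A1) with $\varepsilon/10$, we obtain
$$|F_i|\lesssim N^{-\varepsilon/8}t_i,\qquad t_0t_1t_2t_3\le1,\qquad t_0,\ t_1,\ t_0t_2,\ t_0t_3\ge1 .$$
It remains to check the quoted hypothesis for $\mathsf h=(F_i/t_i)_i$.

Let $W\neq0$ be a rational subspace of $\mathbb R^4$, and take $\rho$ transcendental. Choose a basis $(F_i)_{i\in Z}$ of $W^*$ greedily, in the order $2,3,1,0$. Since $\rho$ is irrational, $Z$ contains $2$ or $3$.

If $0\in Z$, then $W$ contains the vector $(m,n,m',n')=(1,\rho,\rho^j,\rho^{j+1})$, which spans the common kernel of $F_1,F_2,F_3$. By transcendence, $W$ contains $(1,t,t^j,t^{j+1})$ for every $t$. On these vectors $(F_2,F_3)=(t-\rho)(1,t^j)$, so both $2$ and $3$ lie in $Z$.

In every case $\prod_{i\notin Z}t_i\ge1$, and hence $\prod_{i\in Z}t_i\le1$. The $Z$-minor on an integer basis of $W$ is a nonzero integer polynomial of bounded degree, divided by $\prod_{i\in Z}t_i$. Its supremum on $I$ is thus bounded below. This proves (A3).

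**Proof of (A4).** Put $\theta=\theta_T$ and $\nu=D/N$. By (A1), $\nu\lesssim N^{-\varepsilon/2}$. There are two cases.

- If $T$ contains $v_x$, write $T=\mathsf T(m,n)$ with $m=x$. Then $n=r''m+O(1)$ with $r''=\rho^{\pm1}$. Put $q=x$ and $\sigma(\zeta)=\zeta$.
- If $T$ contains the $u$-mode of $S$, then $r\ne-1$. Write $T=\mathsf T(m,n)$ with $n=r''m+O(1)$ and $r''=1/r$. Put $q=p+x=m+n$ and $\sigma(\zeta)=\zeta/(1-\zeta)$.

In both cases $m=x+O(D)$ and $n/m=\sigma(n/q)$. By conjugation we may assume $q>0$. We fix the case, and regard $r,r',r''$ as functions of $\rho$.

*The surface.* Put $V=x^2+xx'+x'^2$, $U=V+3p(p+x+x')$ and $A=U/V$. Direct calculation gives
$$\begin{aligned}\Phi&=(x-x')V\,(\alpha-A)+O(N),\\ \Omega_T&=(m^3+n^3)\big(\alpha-\mathfrak a(n/m)\big)+O(N).\end{aligned} \tag{5.1}$$
Both prefactors have modulus $\asymp N^3$.

View $A$ as a function of $\xi=(p/q,x'/q)$. This point lies within $O(\nu)$ of $\xi^0(\rho)$, the value of $\xi$ at $(p,x,x')=(1,r,r')$. The rational curve $\xi^0$ is nonconstant, and $A(\xi^0(\rho))=\mathfrak a(\rho)$.

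Let $g=\mathfrak a\circ\sigma$, and define $f$ near the curve by $g(f)=A$, on the branch where $\sigma(f(\xi^0))=r''$. This is possible because $\mathfrak a'$ vanishes only at $\pm1$. Differentiating twice gives
$$g'^4\det f''=g'^2\det A''-g''\,\big(A_1^2A_{22}-2A_1A_2A_{12}+A_2^2A_{11}\big). \tag{5.2}$$

Along $\xi^0(\rho)$, the right side is a rational function of $\rho$. It is regular at $\rho=1$, because $q\neq0$ and $V\ne0$ there. At $\rho=1$ we have $g'=0$ and $g''\neq0$. The level set $A=4$ is the conic
$$p^2+p(x+x')-x^2-xx'-x'^2=0.$$
The Hessian of this quadratic form has determinant $8$. So the conic is smooth with nonzero curvature, and the bracket in (5.2) is nonzero at $\rho=1$.

Consequently $\det f''(\xi^0(\rho))\ne0$ for all but finitely many $\rho$. We discard these and the zeros of $(\xi^0)'$. Lemma 3 then applies.

*The slope.* The function $\Psi=\Phi+h\Omega_T$ is affine in $\alpha$, with slope
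$$p^3\Delta(\rho)+O(N^2D),\qquad\Delta=(1+h)r^3+h(rr'')^3-r'^3 .$$
Up to sign, $r$ and $rr''$ are different powers of $\rho$. Also $r\neq r'$. Hence $\Delta\equiv0$ only if $h=-1$ and $r'=-rr''$. Suppose now that $|\Psi|<N^{1-\varepsilon}$.

*Case $\Delta\not\equiv0$.* Discard the zeros of $\Delta$. We have $|\Phi|+|\Omega_T|\lesssim N^2/D$, so (5.1) gives $|n-qf(\xi)|\lesssim1/D$. By Lemma 3(i), there are $\lessapprox\nu N^3/D+N^2=2N^2$ possible quartets. Each excludes a set of $\alpha$ of measure $O(N^{-2-\varepsilon})$, which suffices.

*Case $\Delta\equiv0$.* Here $h\neq0$, so by assumption $\theta\le N^{-1-\varepsilon/2}\nu^{-1/2}$. There are two possibilities.

- We have $r'=-1$ and $r''=1/r$. Put $k=p+x'$. On $k=0$ we have $A=\mathfrak a(p/x)$, so $qf=p$.
- We have $r=-1$, $r''=r'$ and $q=x$. Put $k=p+q$. On $k=0$ we have $A=\mathfrak a(-x'/x)$, so $qf=-x'$.

In both, $-k$ is the frequency of a low $u$-mode, so $|k|\asymp D$. Use the integer coordinates $(p,k,q)$ or $(x',k,q)$, respectively, and subtract the indicated integer linear form from $qf$. We are then in the setting of Lemma 3(ii).

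Put $\alpha_T=\mathfrak a(n/m)$. By (5.1),
$$|\alpha-\alpha_T|\lesssim\theta/N+N^{-2}. \tag{5.3}$$
The slope of $\Psi$ is $O(N^2D)$ and $D\theta\le1$, so $\Psi(\alpha_T)=O(N)$. Since $\Omega_T(\alpha_T)=O(N)$, we also have $\Phi(\alpha_T)=O(N)$. Thus $|n-qf(\xi)|\lesssim1/N$.

Lemma 3(ii) leaves $\lessapprox\nu^{1/2}N^2$ quartets. By (5.3), the exceptional measure is $\lessapprox N^{-\varepsilon/2}+\nu^{1/2}\lesssim N^{-\varepsilon/4}$. ∎

## 6. Uniqueness

We may assume $0<s<1/2$. In the *generic case*, $\alpha$ satisfies Proposition 4. In the *rational case*, the hypotheses of Theorem 1(b) hold and $s>1/3$. There we take $c_0$ so small that critical triads have $n=\rho m$ exactly. Then $\Omega_T=-\beta(m+n)$ and $\theta_T\asymp1/N_T$.

Put $K_0=\lceil10/s\rceil$. Take $K$ large in terms of $K_0$ and $\alpha$. The notation $N^{z+}$ means $N^{z+C\varepsilon}$, with $C$ depending only on $K_0$. We fix $\varepsilon$ so small that $N^{0+}\le N^{s/2}$.

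Let $P_N$ restrict to the modes with $N\le\langle k_a\rangle<2N$. Consider solutions on $[0,\tau]$, with $\tau\le1$, that obey a fixed $H^s$ bound. Constants may depend on this bound, but not on $\tau$. For two such solutions put
$$\mathfrak d=\sup_NN^s\|P_N(w-\tilde w)\|_{L^\infty_t\ell^2}.$$
We say that an expression $F$ has *size $A$* in a norm if $\|F(w)-F(\tilde w)\|\lesssim A\mathfrak d$ for all such pairs. Our expressions vanish at $w=0$, so this also gives $\|F(w)\|\lesssim A$. Sizes therefore multiply under multilinear estimates.

### 6.1. Removing the regular triads

Let $Q^{\rm cr}$ and $Q^{\rm sm}$ be the critical and small parts of $Q$. Define
$$B_a=-\frac{k_a}2\sum_{\rm regular}\frac{\bar w_b\bar w_c}{\Omega_T},\qquad C_a=\sum_{\rm regular}\frac{k_ak_b}{\Omega_T}\bar Q_b\bar w_c,\qquad y=w+B.$$
Each $Q_b$ has size $1$ in $L^\infty_t$. By (2.3), both series converge uniformly, so we may differentiate $B_a$ term by term. This gives
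$$iL_ay_a=k_aQ_a^{\rm cr}(y)+G_a,\qquad G_a=C_a+k_a\big(Q_a^{\rm cr}(w)-Q_a^{\rm cr}(y)+Q^{\rm sm}_a(w)\big). \tag{6.1}$$

**Lemma 5.** *In $L^\infty_t\ell^2$, $P_NB$ has size $N^{-1-s}$ and $P_NLy$ has size $N^{1-s}$. In $L^2_t\ell^2$, both $P_NQ(w)$ and $P_NG$ have size $N^{-s}$.*

*Proof.* Suppose a kernel satisfies $\sum_{(b,c)}|\kappa_{abc}|^2\le A^2$ for $\langle k_a\rangle\asymp N$. Since $(b,c)$ determines $a$, Cauchy–Schwarz gives
$$\Big\|P_N\sum\kappa_{abc}f_bg_c\Big\|_{\ell^2}\lesssim A\big(\|P_{\gtrsim N}f\|_{\ell^2}\|g\|_{\ell^2}+\|f\|_{\ell^2}\|P_{\gtrsim N}g\|_{\ell^2}\big). \tag{6.2}$$
Together with (2.3), this gives the bound on $B$. By (2.3), each $C_a$ has size $1$ in $L_t^\infty$. So (F1) shows that $P_NLy$ has size $N^{1-s}+N^{1/2}\lesssim N^{1-s}$.

Consider a free wave with frequencies $\asymp N$ of one sign. At spatial frequency $k$, its square has time frequencies $\text{const}+ck(k_1-k/2)^2$, where $c=3$ or $3\alpha$. Each value occurs at most twice, and distinct values are $\gtrsim N$ apart. By almost orthogonality, the $L^4_{t,x}$ norm of the wave on a time interval of length at most $1/N$ is $\lesssim N^{-1/4}$ times its $L^2_x$ norm.

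Apply Duhamel's formula on $O(N)$ such intervals and sum fourth powers. This shows that $P_Ny$ has size $N^{-s}$ in $L^4_{t,x}$. By Bernstein's inequality for $B$, so does $P_Nw$. Hölder's inequality now gives the bound on $Q$. Then (6.2), (2.3) and the bound on $B$ give the bound on $G$. ∎

### 6.2. The corrected actions

For a critical triad $T=\{a,b,c\}$ with $N_T\asymp N$ large, put
$$X_T=y_ay_by_c,\qquad I_{T,a}=|y_a|^2-\frac{2k_a}{\Omega_T}\operatorname{Re}X_T .$$
Call a scalar expression *negligible* if it equals $\partial_tF_1+F_2$, where $F_1$ has size $1$ in $L^\infty_t$ and $F_2$ has size $1$ in $L^1_t$.

**Proposition 6.** *The expression $\theta_T^{-1}\partial_tI_{T,a}$ is negligible, uniformly in $T$.*

*Proof.* Write $\theta=\theta_T$, so that $\theta\gtrsim N^{-1-\varepsilon}$. If only the interaction $T$ is kept in (6.1), then
$$\partial_t|y_a|^2=-2k_a\operatorname{Im}X_T,\qquad\partial_t\operatorname{Re}X_T=-\Omega_T\operatorname{Im}X_T,$$
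and $I_{T,a}$ is constant. Therefore
$$\theta^{-1}\partial_tI_{T,a}=2\theta^{-1}\sum_{j\in T}\operatorname{Im}\Big[\Pi_j\Big(k_j\sum_{\substack{T'=\{j,b,c\}\text{ critical}\\T'\ne T}}\bar y_b\bar y_c+G_j\Big)\Big], \tag{6.3}$$
where
$$\Pi_j=\mathbf 1_{j=a}\,\bar y_j-\frac{k_a}{\Omega_T}\frac{X_T}{y_j}.$$
The polynomial $\Pi_j$ has size $N^{-s}$, and its second coefficient is $O(1/(N\theta))=O(N^\varepsilon)$.

**Expanding a monomial.** Give each mode of nonzero frequency a formal *charge* $[a]$, subject only to $[\bar a]=-[a]$. Put $[T]=\sum_{a\in T}[a]$. A monomial $M=\prod y_{a_i}$ has charge $\sum[a_i]$ and *phase* $\Psi=\sum\omega_{a_i}$. If its charge is zero, it is real. If $\Psi\ne0$, then
$$\kappa M=\partial_t\frac{\kappa M}{i\Psi}+\frac\kappa\Psi\sum_i\frac M{y_{a_i}}\,iL_{a_i}y_{a_i}. \tag{6.4}$$

Inserting (6.1) gives a boundary term and terms containing $G$, all with coefficient $O(\kappa/\Psi)$. It also gives $O(1)$ *children*. A child has degree one higher, coefficient $O(\kappa N/\Psi)$, and charge changed by $\pm[T']$ for a critical triad $T'$. If $\kappa$ is real, so are the coefficients of the children. Since (6.3) takes imaginary parts, monomials of charge zero can always be discarded.

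Formula (6.4) also applies to factors $w_a$, for which $iL_aw_a=k_aQ_a$.

**Step 1: the terms with $T'$ in (6.3).** These have coefficient $O(\theta^{-1}N^{1+})$ and charge $-[T']$ or $[T]-[T']$.

In the generic case, (A2) gives $\theta|\Psi|\gtrsim N^{1-\varepsilon}$. After one expansion, the boundary and $G$ terms have coefficient $O(N^{0+})$. They are negligible, because each factor has size $N^{-s}$.

The children have coefficient $O(N^{1+})$, and their charges are integer combinations of triads in the chain of $T$. Discard those of charge zero and expand the others, using (A1). The boundary and $G$ terms are again negligible, and the new children are of the same kind. At degree $K_0$ the monomials themselves are negligible.

In the rational case, the initial coefficients are $O(N^2)$. A descendant of degree $n$ has charge $\sum h_i[T_i]$ with $\sum|h_i|\le n-2$, and phase $\Omega_{T_0}\sum h_i\rho^i$.

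Suppose $n\le5$ and $(h_i)\ne0$. Since $|\rho|>1$, the rational root theorem shows that the phase can vanish only if $\rho=\pm2$ and the charge is $\pm2[T_i]\pm[T_{i+1}]$. Such a charge requires degree at least $7$. Hence $|\Psi|\asymp N$.

We may therefore expand up to degree $6$, keeping coefficients $O(N^2)$. The boundary and $G$ terms have size $N^{1-3s}$, and the final monomials have size $N^{2-6s}$. All are negligible.

**Step 2: the cubic part of $G_j$.** If $\theta>N^{-2\varepsilon}$, then $\theta^{-1}\Pi_jG_j$ is negligible by Lemma 5. So assume $\theta\le N^{-2\varepsilon}$.

The term $k_jQ^{\rm cr}_j(B)$ has size $N^{-1}$ and contributes negligibly. Apart from it, $G_j$ equals
$$\sum_{(b,c)}\sum_{(d,e)}\kappa\,\bar w_cw_dw_e,\qquad S=\{j,b,c\},\quad S'=\{b,d,e\},$$
where $S$ and $S'$ are triads, and
$$\kappa=\begin{cases}k_jk_b/(2\Omega_S)&\text{if $S$ is regular},\\ k_jk_b/(2\Omega_{S'})&\text{if $S$ is critical and $S'$ is regular},\\0&\text{otherwise.}\end{cases}$$
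In all cases $|\kappa|\lesssim1/D_S$. After multiplication by $\Pi_j$, the monomials have charge $[S']-[S]+h[T]$ and phase $-\Phi+h\Omega_T$. Here $h\in\{0,1\}$ and $\Phi=\Omega_S-\Omega_{S'}$.

First consider regular $S$ for which $D_S\theta>N^{-2\varepsilon}$ or $b$ is the low mode of (F3). In the latter case $|\kappa|\lesssim1/N$. In both cases $\theta^{-1}|\kappa|\lesssim N^{0+}$, and $\kappa$ does not depend on $S'$. The sum over $S'$ thus produces $\bar Q_b$. Cauchy–Schwarz for $\sum_S|w_c||Q_b|$, Lemma 5 and the factor $\Pi_j$ show that these terms are negligible.

The remaining $S$ satisfy
$$D_S\theta\lesssim N^{-2\varepsilon},\qquad D_S\lesssim N^{1-\varepsilon},\qquad|k_b|\asymp N,\qquad\sum_S1/D_S\lesssim\log N. \tag{6.5}$$

**Step 3: the pairs with $|\Phi|>N^{2-\varepsilon}$.** Since $|\Omega_T|\lesssim N^{2-2\varepsilon}$, the phase has modulus $\asymp|\Phi|$. For fixed $S$,
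$$\sum_{S':\,|\Phi|>N^{2-\varepsilon}}(N_{S'}/\Phi)^2\lesssim N^{-2+2\varepsilon}.$$
To see this, use (2.3) when $|\Omega_{S'}|\gg N^2D_S$, and the gaps in (F3) otherwise.

Apply (6.4) once. A differentiated factor $w$ has size $N_{S'}$ in $L_t^\infty$, and a differentiated factor of $\Pi_j$ has size $N^{1-s}$. At least one of $w_d,w_e$ remains, so we can use Cauchy–Schwarz in $S'$. Summing over $S$ by (6.5) gives total size
$$\theta^{-1}N^{-1+}N^{-s}\log N\lesssim1.$$

**Step 4: the pairs with $|\Phi|\le N^{2-\varepsilon}$.** Now $D_{S'}\asymp D:=D_S$. By (F3), each $S$ allows only $O(1)$ triads $S'$. Moreover, either $S'=S$, or $(S,S',T)$ is a quartet of width $D$.

The coefficients are $O(N^{0+}/(D\theta))$. Replace each high factor $w$ by $y$, and leave the low factors unchanged. The error is negligible by (6.5), since $B$ gains $N^{-1}$.

In the rational case the coefficients are $O(N/D)$. The monomials with at least three high factors have total size $N^{1-3s}\log N$. The only other monomials are $|y_j|^2|w_c|^2$, which are real. This finishes the rational case.

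In the generic case we use the following summation principle. Among the remaining pairs, $c$ determines $(d,e)$ up to $O(1)$ choices, and $(d,e)$ determines $c$. Hence
$$\sum|f_cg_dg'_e|\lesssim\|f\|_{\ell^2}\|g\|_{\ell^2}\|g'\|_{\ell^2}.$$
After boundedly many expansions, every term still has a factor descending from each of $c$, $d$, $e$ and $\Pi_j$. By (F1), each mode has boundedly many possible descendants and ancestors. The factor descending from $\Pi_j$ gains $N^{-s}$. We obtain:

$(*)$ *Any family of descendants with coefficients $O(N^{0+})$ has a negligible sum. This includes boundary terms and, by Lemma 5, terms with one factor replaced by $G$ or $Q$.*

Call a term *live* if its coefficient is real and $O(N^{0+}/(D\theta))$, its charge is $[S']-[S]+h[T]$, and it involves only modes of $S,S',T$ and their conjugates. The initial terms are live.

*Suppose first that $ND\theta^2\le N^{-\varepsilon}$.* Discard the live terms with $S=S'$ and $h=0$. Every other live term has $|\Psi|\ge N^{1-\varepsilon}$, by (A1) if $S=S'$ and by (A4) otherwise. Expand it.

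The boundary and $G$ terms have coefficient $O(N^{0+}/D)$. Differentiating a low factor costs $O(D)$ and replaces that factor by $Q$. All these terms are covered by $(*)$. Children produced by $T$ or $\bar T$ are live.

Consider a child produced by another critical triad $T'=\mathsf T(m',n')$, and write $T=\mathsf T(m,n)$. Following the shared modes from $T$ to $S$ and then to $S'$, we see that every high $v$-frequency is $\pm\rho^im+O(D)$, and every high $u$-frequency is $\pm(1+\rho)\rho^im+O(D)$, with $|i|\le3$. Thus $m'=\pm\rho^im+O(D)$ with $|i|\le4$. Applying (A3) to $T'$ or $\bar T'$ gives
$$N/|\Omega_{T'}|\lesssim N^\varepsilon D\theta. \tag{6.6}$$
If the parent's phase satisfies $|\Psi|\ge|\Omega_{T'}|/2$, the child has coefficient $O(N^{0+})$ by (6.6). Otherwise the child's own phase has modulus at least $|\Omega_{T'}|/2$. We then expand it once more, and (6.6) bounds all the resulting coefficients by $O(N^{0+})$. In either case $(*)$ applies.

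We repeat this procedure on the live children. At degree $K_0$ they are negligible, by (6.5) and the gain $N^{-s}$ from each high factor.

*Suppose finally that $ND\theta^2>N^{-\varepsilon}$.* The initial terms with $h=1$ have coefficient $O(1/(ND\theta^2))=O(N^\varepsilon)$, so $(*)$ applies. The terms with $h=0$ are discarded or expanded as before, which (A4) permits. Now (6.6) holds for $T'=T$ and $T'=\bar T$ as well. So the argument following (6.6) handles every child. ∎

### 6.3. Normal form for the critical triads

**Proposition 7.** *For all modes $a$ of sufficiently large frequency, there are $z_a$ and real $\lambda_a$ such that*
$$L_az_a=i\lambda_az_a+E_a .$$
*Here $P_N(z-w)$ has size $N^{-3s/2}$ in $L^\infty_t\ell^2$, and $P_NE$ has size $N^{-s}$ in $L^2_t\ell^2$. Moreover, $\lambda_a=\sum\lambda_{T,a}$, summed over the critical triads $T\ni a$. Each $\lambda_{T,a}$ is a real polynomial in $(I_{T,j})_{j\in T}$, of bounded degree and without constant term. Its linear coefficients are $O(\theta_T^{-1})$, and its other coefficients are $O(\theta_T^{-1}N^{0+})$.*

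*Proof.* **One triad.** Keep only the interaction $T\ni a$ in (6.1), and put $\eta=N/|\Omega_T|\lesssim N^\varepsilon$. Start with $z=y_a$ and $\lambda=0$. We remove the terms of the residual $iL_az+\lambda z$ in order of increasing degree. Each such term $\kappa M$ has a real coefficient and charge $[a]+h[T]$.

- If $h\ne0$, add $\kappa M/(h\Omega_T)$ to $z$.
- If $h=0$, then $M=y_a\prod_{j\in T}|y_j|^{2n_j}$. Subtract $\kappa\prod I_{T,j}^{n_j}$ from $\lambda$.

Each operation removes $\kappa M$ and creates only terms of higher degree.

By induction, the coefficients of degree $n$ in $y$ are $O(\eta^{n-1})$ in $z$, $O(|\Omega_T|\eta^n)$ in $\lambda$, and $O(|\Omega_T|\eta^{n-1})$ in the residual. Indeed, a nonlinear differentiation raises the degree by one and costs $N=|\Omega_T|\eta$, and the cubic coefficient of $I_{T,j}$ is $O(\eta)$.

Stop when the residual contains only terms of degree at least $K_0$. Write the result as $z=y_a+\Gamma_{T,a}$ and $\lambda=\lambda_{T,a}$. Since $|\Omega_T|\eta^2\asymp\theta_T^{-1}$, the polynomial $\lambda_{T,a}$ has the stated form. The polynomial $\Gamma_{T,a}$ is at least quadratic, with coefficients $O(N^{1+}/|\Omega_T|)$.

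**The full equation.** Put $z_a=y_a+\sum_{T\ni a}\Gamma_{T,a}$. By (F1), monomials of degree $n$ in the modes boundedly many steps from $a$ along its chain have size $N^{-ns}$ in $\ell^2_a$. Hence the one-triad residuals, and all terms containing $G$, may be placed in $E$. Two kinds of terms remain.

1. The products $\lambda_{T',a}\Gamma_{T,a}$ with $T'\ne T$. Their coefficients are $O(N^{3+}/|\Omega_T\Omega_{T'}|)$.
2. The terms $\kappa M$ obtained by differentiating a factor of $\Gamma_{T,a}$ through a neighbouring critical triad $T'$. Here $|\kappa|\lesssim N^{2+}/|\Omega_T|$, and $M$ has phase $\omega_a+\Psi$ with $\Psi=h\Omega_T\pm\Omega_{T'}$.

In the generic case, (A2) bounds the coefficients of the first kind by $O(N^{0+})$. Remove each term of the second kind by adding $\kappa M/\Psi$ to $z_a$. By (A2), $|\kappa/\Psi|\lesssim N^{-1+}$. The new errors, including the products with $\lambda_a$, have coefficients $O(N^{0+})$. All these terms are at least quadratic, so they may be placed in $E$.

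In the rational case, both kinds have coefficients $O(N)$. Terms of degree at least $4$ may be placed in $E$, because $N^{1-4s}\le N^{-s}$. The cubic terms are of the second kind, with $|\Psi|=|\Omega_T\pm\Omega_{T'}|\asymp N$. We remove them in the same way. This creates only terms containing $G$, with bounded coefficients, and terms of degree at least $4$, with coefficients $O(N)$.

In both cases $z-y$ is at least quadratic, with coefficients $O(N^{0+})$. Together with Lemma 5, this gives the bound on $z-w$. ∎

### 6.4. Proof of Theorem 1

Let $w$ and $\tilde w$ be two solutions with the same datum. Integrating the conclusion of Proposition 6 gives
$$\theta_T^{-1}|I_{T,j}-\tilde I_{T,j}|\lesssim\mathfrak d.$$
The actions are $O(N^{-2s})$. So Proposition 7 yields $|\lambda_a-\tilde\lambda_a|\lesssim\mathfrak d$, uniformly in $a$ and $t$. Next,
$$(L_a-i\lambda_a)(z_a-\tilde z_a)=i(\lambda_a-\tilde\lambda_a)\tilde z_a+E_a-\tilde E_a .$$
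Since $\lambda_a$ is real and $z_a(0)=\tilde z_a(0)$, we obtain
$$\|P_N(z-\tilde z)\|_{L^\infty_t\ell^2}\lesssim\tau^{1/2}N^{-s}\mathfrak d.$$
Hence, for all large $N$,
$$N^s\|P_N(w-\tilde w)\|_{L^\infty_t\ell^2}\lesssim(\tau^{1/2}+N^{-s/2})\,\mathfrak d .$$
For every $N$, (2.1) bounds the same quantity by $O(\tau N^2\mathfrak d)$.

Use the first bound for $N\ge N_1$ and the second for $N<N_1$. Choosing $N_1$ large and then $\tau$ small gives $\mathfrak d\le\mathfrak d/2$. So $w=\tilde w$ on $[0,\tau]$.

The time $\tau$ depends only on $\alpha,\beta,s$ and the $H^s$ bound. Iteration and the symmetry $(t,x)\mapsto(-t,-x)$ give uniqueness on any interval. Together with Section 3, this proves Theorem 1. ∎

## References

[BIT] A. Babin, A. Ilyin, E. Titi, *On the regularization mechanism for the periodic Korteweg–de Vries equation*, Comm. Pure Appl. Math. 64 (2011).

[H] J.-J. Huang, *The density of rational points near hypersurfaces*, Duke Math. J. 169 (2020); arXiv:1711.01390.

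[KM] D. Kleinbock, G. Margulis, *Flows on homogeneous spaces and Diophantine approximation on manifolds*, Ann. of Math. 148 (1998); arXiv:math/9810036.

[NTT] K. Nakanishi, H. Takaoka, Y. Tsutsumi, *Local well-posedness in low regularity of the mKdV equation with periodic boundary condition*, Discrete Contin. Dyn. Syst. 28 (2010).

[O1] T. Oh, *Diophantine conditions in well-posedness theory of coupled KdV-type systems: local theory*, Int. Math. Res. Not. (2009), no. 18, 3516–3556.

[O2] T. Oh, *Diophantine conditions in global well-posedness for coupled KdV-type systems*, Electron. J. Differential Equations (2009), no. 52.

[O3] T. Oh, *Invariant Gibbs measures and a.s. global well-posedness for coupled KdV systems*, arXiv:0904.2816.

[TT] H. Takaoka, Y. Tsutsumi, *Well-posedness of the Cauchy problem for the modified KdV equation with periodic boundary condition*, Int. Math. Res. Not. (2004).

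[WY1] K. Wang, X. Yang, *Mean effects on critical well-posedness for Majda–Biello systems on the torus*, arXiv:2603.03145.

[WY2] K. Wang, X. Yang, *Global well-posedness of the periodic Majda–Biello systems in the resonant case*, arXiv:2610.22260.

[Y] X. Yang, *Global well-posedness of the Majda–Biello system in the resonant case on the real line*, arXiv:2507.17565.
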